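\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{que}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Smooth rational foliations on toroidal $\Z$-homology $3$-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an irreducible $\Z$-homology $3$-sphere other than $S^3$ and $\Sigma(2,3,5)$. We show that $W$ has a $C^\infty$ taut foliation meeting every JSJ torus in a circle fibration, provided that one of its JSJ pieces is a fibred knot manifold or a Seifert manifold with an exceptional fibre. The other pieces are arbitrary. This extends a theorem of Boileau and Boyer on graph manifolds.
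\end{abstract}

\maketitle

In this paper a {\it knot manifold} is an irreducible $\Z$-homology solid torus with incompressible boundary, and the {\it pieces} of a $3$-manifold are those of its Jaco-Shalen-Johannson (JSJ) decomposition.

Ozsv\'ath and Szab\'o conjectured that $S^3$ and the Poincar\'e sphere $\Sigma(2,3,5)$ are the only irreducible $\Z$-homology $3$-spheres which are L-spaces. Together with the L-space conjecture (see \cite{BGW}, \cite{BGH}), this predicts the following.

\begin{conj}\label{conj}
An irreducible $\Z$-homology $3$-sphere other than $S^3$ and $\Sigma(2,3,5)$ admits a co-oriented taut foliation.
\end{conj}

The closest earlier results are these.
\begin{itemize}
\item Boileau and Boyer proved the conjecture for graph manifolds \cite{BB}. Their foliations are $C^2$ and meet each JSJ torus in a circle fibration.
\item Boyer and Clay \cite{BC} and Hanselman, Rasmussen, Rasmussen and Watson \cite{HRRW} determined which graph manifolds admit co-oriented taut foliations. The general construction thickens leaves and gives only $C^0$ foliations.
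\item Toroidal irreducible $\Z$-homology $3$-spheres are not L-spaces \cite{Ef}. Boyer, Gordon and Hu showed that their groups are left-orderable, and that they admit a $C^0$ taut foliation when they contain an incompressible torus bounding a fibred knot manifold \cite{BGH}. These foliations need not meet the JSJ tori in fibrations.
\item Intervals of boundary slopes of $C^0$ taut foliations were found by Roberts for fibred knots \cite{Ro}, and by Li and Roberts for all non-trivial knots in $S^3$ \cite{LR}. Massoni and Zung describe the structure of such sets of slopes, again for $C^0$ foliations \cite{MZ}.
\end{itemize}

Foliations will be co-oriented, and {\it smooth} means $C^\infty$. A foliation is {\it taut} if every leaf meets a closed transversal. Adapting the terminology of \cite{BB}, we call a taut foliation {\it rational} if it is transverse to each JSJ torus and induces a circle fibration on it. Our main result is the following.

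\begin{thm}\label{main}
Let $W$ be an irreducible $\Z$-homology $3$-sphere other than $S^3$ and $\Sigma(2,3,5)$. Suppose that some piece of $W$ is either a knot manifold which fibres over the circle, or a Seifert manifold with an exceptional fibre. Then $W$ admits a smooth rational foliation.
\end{thm}

A graph manifold $\Z$-homology $3$-sphere other than $S^3$ always has a piece with an exceptional fibre, so the main theorem of \cite{BB} is a special case. The result of \cite{BGH} on foliations is strengthened as follows.

\begin{cor}\label{cor}
Let $W$ be an irreducible $\Z$-homology $3$-sphere containing an incompressible torus which bounds a knot manifold $X$. If $X$ is fibred, or is the exterior of a cable knot, then $W$ admits a smooth rational foliation.
\end{cor}

\begin{proof}
A cable space is contained in a Seifert piece with an exceptional fibre, and so is $X$ if it is Seifert fibred. Otherwise $X$ is fibred and contains a piece $X'$ of $W$ with connected boundary. An incompressible torus in $X$ can be isotoped to be transverse to the fibres \cite{Th}, so $X'$ is fibred. In each case Theorem \ref{main} applies.
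\end{proof}

The part of the proof which handles the arbitrary pieces also produces smooth foliations on hyperbolic $\Z$-homology $3$-spheres.

\begin{thm}\label{surgery}
Let $K$ be a knot in a $\Z$-homology $3$-sphere whose exterior is a knot manifold. There is an $\epsilon>0$ such that $r$-surgery on $K$ admits a smooth taut foliation for every rational $r$ with $0<|r|<\epsilon$. In particular this holds for $1/n$-surgery for all but finitely many $n$.
\end{thm}

We do not prove Conjecture \ref{conj} for all toroidal manifolds. Theorem \ref{main} leaves open the case in which every piece with connected boundary is hyperbolic and non-fibred, and every Seifert piece is a product. The fibration is needed only in Proposition \ref{fibred}, so a positive answer to the next question would remove the restriction.

\begin{que}
Does Proposition \ref{fibred} hold for non-fibred hyperbolic knot manifolds?
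\end{que}

Several ingredients are borrowed. The induction on pieces follows \cite{BB}, the spiralling construction is Gabai's \cite{Ga1}, and the use of a chain of disjoint arcs in a fibre is Roberts's \cite{Ro}. Moving holonomy along leaves and perturbing near a contracting loop are familiar from \cite{ET} and \cite{Bo}. The main new steps are a way of making boundary holonomy exactly linear in the smooth category, and a sutured hierarchy in which that holonomy keeps one sign.

Section \ref{pieces} collects homological facts. Section \ref{shears} gives a criterion for realising boundary slopes smoothly, which is verified near the longitude in \S\ref{longitude} and near a meridian of a fibred knot manifold in \S\ref{meridian}. Theorem \ref{main} is proved in \S\ref{existence}.

\section{Pieces of toroidal $\Z$-homology $3$-spheres}\label{pieces}

An incompressible torus splits an irreducible $\Z$-homology $3$-sphere into two knot manifolds whose longitudes are at distance $1$. Let $Y$ be a knot manifold with longitude $\lambda_Y$, and let $P$ be the piece containing $T_0=\partial Y$. The components $Y_1,\dots,Y_k$ of $\overline{Y\setminus P}$ are knot manifolds. Write $T_i=\partial Y_i$ and let $\lambda_i$ be the longitude of $Y_i$. For rational slopes $\alpha=(\alpha_1,\dots,\alpha_k)$ on $T_1,\dots,T_k$, let $P(\alpha)$ be the Dehn filling.

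\begin{lemma}\label{homology}
For $\alpha$ near $(\lambda_1,\dots,\lambda_k)$ we have $b_1(P(\alpha))=1$. The rational longitude $\Lambda(\alpha)$ of $P(\alpha)$ tends to $\lambda_Y$ as $\alpha$ tends to $(\lambda_1,\dots,\lambda_k)$, and one of the following holds.

$(1)$ $\lambda_Y$ is null-homologous in $P$.

$(2)$ If each $D_i$ is a set of rational slopes accumulating at $\lambda_i$ from both sides, then $\Lambda(D_1\times\dots\times D_k)$ accumulates at $\lambda_Y$ from both sides.
\end{lemma}

\begin{proof}
The manifold $P$ is the exterior of a link $K_0\cup\dots\cup K_k$ in a $\Z$-homology $3$-sphere. Its meridians $m_i$ and longitudes $\ell_i$ satisfy $\ell_0=\lambda_Y$ and $m_i=\lambda_i$ for $i\ge1$. Let $w_{ij}$ be the linking numbers, with $w_{ii}=0$, and write $\alpha_i=m_i+t_i\ell_i$. A class in $H^1(P;\R)$ with values $x_i$ on $m_i$ vanishes on the $\alpha_i$ if and only if $x_i+t_i\sum_jw_{ij}x_j=0$ for $i\ge1$. For small $t$ there is a unique solution with $x_0=1$, and it gives
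$$\Lambda(\alpha)=\ell_0+\Big(\sum_{i\ge1}w_{0i}^2t_i+O(|t|^2)\Big)m_0.$$
If every $w_{0i}$ is zero, $(1)$ holds. Otherwise fix $i$ with $w_{0i}\ne0$, and take $t_i$ small of either sign and the other $t_j$ much smaller. This gives $(2)$.
\end{proof}

Now let $N$ be a compact, connected, irreducible submanifold of a $\Z$-homology $3$-sphere, bounded by incompressible tori $T_0,\dots,T_k$. Closed surfaces in $N$ separate, and $H_2(N,\partial N)\to H_1(\partial N)$ is injective. Fix a rational slope $\alpha_i$ on each $T_i$. Suppose that the classes in $H_2(N,\partial N)$ whose boundary on each $T_i$ is a multiple of $\alpha_i$ form an infinite cyclic group, and that a generator has non-zero boundary on $T_0$.

Represent the generator by a norm-minimising surface $S$ with no closed components, whose boundary is coherently oriented on each torus. Every component of $S$ represents a positive multiple of the generator, so $S$ is connected. We say that $(N;\alpha_0,\dots,\alpha_k)$ has {\it positive genus} if these assumptions hold and $S$ has positive genus.

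Orient $\alpha_i$ as $\partial S$ when $S$ meets $T_i$, and arbitrarily otherwise. Call an element of $\pi_1(N)$ {\it positive} if it is a non-empty product of conjugates of the oriented $\alpha_i$.

\begin{lemma}\label{positive}
If $(N;\alpha_0,\dots,\alpha_k)$ has positive genus, the identity is not positive.
\end{lemma}

\begin{proof}
Otherwise a planar surface $Q$ with $n\ge1$ boundary components maps to $N$, each boundary component going to an oriented $\alpha_i$. Then $[Q]=m[S]$ with $m\ge1$ and $n=m|\partial S|$. The Thurston norm of this class is $m(2g(S)-2+|\partial S|)\ge n$, whereas $-\chi(Q)=n-2$. This contradicts the equality of the singular and embedded norms \cite[Corollary 6.18]{Ga1}.
\end{proof}

\section{Shears and smoothly detected slopes}\label{shears}

Let $N$ be compact, connected and oriented, with boundary tori $T_0,\dots,T_k$. Foliations of $N$ are transverse to $\partial N$, and boundary leaves are oriented as boundaries of leaves. A foliation which is not said to be smooth has smooth leaves and a continuous tangent plane field (cf. \cite{Ca}). A rational multislope is {\it smoothly detected} if some smooth foliation of $N$, all of whose leaves meet $\partial N$, induces circle fibrations with these slopes.

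Suppose that $\F|T_i$ has a closed leaf of slope $\alpha_i$ and no Reeb annulus. Choose a closed transversal $C_i=\R/\Z$ which meets every leaf of $\F|T_i$, and meets each closed leaf once. The return map has a lift $f_i:\R\to\R$ with a fixed point. We say that $\F$ is {\it monotone of slope $\alpha_i$} on $T_i$ if $f_i\ge\id$ or $f_i\le\id$.

A {\it fence} is an embedded rectangle $a\times J$, transverse to $\F$, such that each arc $a\times\{t\}$ lies in a leaf and the two {\it ends} $\partial a\times J$ lie in $\partial N$. To {\it shear} along it by a homeomorphism $\varphi$ of $J$ is to cut along the fence and reglue by $\id\times\varphi$. This gives a new foliation of $N$. It is smooth if the data are smooth and $\varphi$ is the identity near $\partial J$. Boundary leaves crossing one end are displaced by $\varphi$, and those crossing the other by $\varphi^{-1}$. A leaf of the new foliation either is an old leaf or reaches $\partial N$ along the fence. In particular, shearing preserves the property that all leaves meet $\partial N$.

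\begin{lemma}\label{linear}
For every $K>0$ there is an $L$ with the following property. Let $\G$ be a smooth foliation of $N$ such that $\G|T_0$ has a global cross-section $C$ whose return map has a lift $f>\id$ with translation number $1/\tau$. Suppose that a fence has disjoint ends $J,J'\subset C$, and a smooth transverse coordinate $t\in[0,L]$ in which
$$f(t)=t+2\ \text{ on }J,\qquad f(t)=t+1\ \text{ on }J'\qquad(0\le t\le L-2).$$
If $|\tau'-\tau|\le K$, then a smooth shear along this fence makes the return map smoothly conjugate to the rotation by $1/\tau'$.
\end{lemma}

\begin{proof}
Lift the ends so that $J<J'<J+1$. The coordinates $t/2$ on $J$ and $t$ on $J'$ extend to diffeomorphisms $u,u'$ of $\R$ which conjugate $f$ to the unit translation. Put $A=u'u^{-1}$ and $B(s)=u(u'^{-1}(s)-1)$. Both commute with the unit translation, and $BA$ has translation number $-\tau$. It suffices to change $BA$ into the translation by $-\tau'$, for then $u$ conjugates $f$ and $x\mapsto x+1$ to the translations by $1$ and $\tau'$.

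Call a diffeomorphism of the $t$-line a {\it bump} if it is supported in an interval of length less than $1$. Shear by a product of bumps $\beta_1,\dots,\beta_m$ with disjoint supports, listed in increasing order. An orbit meets each support at most once, so $BA$ is replaced by $B\Psi'A\Psi$. Here $\Psi$ is obtained by applying successively the $2$-periodic extensions of $\beta_1,\dots,\beta_m$, read in the coordinate $t/2$. The map $\Psi'$ is obtained in the same way from the $1$-periodic extensions of $\beta_1^{-1},\dots,\beta_m^{-1}$. We therefore want $\Psi'=\id$, with $\Psi$ equal to a given periodic diffeomorphism which moves points by at most $K+1$.

By linear interpolation with the identity and fragmentation, the given map is a product of $2$-periodic extensions of bumps, whose number is bounded in terms of $K$. Each bump is a product of two commutators of diffeomorphisms supported in a slightly larger interval \cite[Theorem 1.18]{BIP}. So it is enough to realise one such commutator in a bounded length of the fence.

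Let $b,d$ be supported in an interval $I$ of length less than $1$. Use translates of
$$b,\quad b^{-1},\quad d,\quad b^{-1},\quad b,\quad d^{-1}$$
by increasing integers which are respectively even, odd, even, even, odd, even. Modulo $1$ their inverses cancel. Modulo $2$ they give $d^{-1}b^{-1}db$ on $I+2\Z$ and the identity on $I+1+2\Z$, as required.
\end{proof}

\begin{prop}\label{criterion}
Let $\F$ be a foliation of $N$ which is monotone of slope $\alpha_i$ on each $T_i$. Suppose that

$(a)$ some leaf of $\F$ contains two closed leaves of $\F|T_0$;

$(b)$ every leaf of $\F$ contains a non-closed leaf of $\F|T_0$.

\noindent Then each $\alpha_i$ is an endpoint of an open interval $V_i$ of slopes such that every rational multislope in $V_0\times\dots\times V_k$ is smoothly detected. The interval $V_0$ lies on the side of $\alpha_0$ determined by the sign of $f_0-\id$.
\end{prop}

\begin{proof}
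We take $f_i\ge\id$ for all $i$, the other cases being symmetric. Let $a$ be an embedded arc in a leaf joining the two closed leaves in $(a)$. It does not separate its leaf. Choose $C_0$ through $\partial a$, and fix a smooth flow transverse to $\F$, tangent to $\partial N$, with the $C_i$ as orbits. The foliations below are transverse to this flow, and fences are unions of orbit segments. Two foliations are {\it close} if their plaques are $C^0$-close as graphs in a fixed finite set of charts.

By $(b)$ and compactness, there is a finite union $U\subset C_0$ of closed intervals on which $f_0>\id$ and whose interior meets every leaf. Fix a slightly larger union $U'$, and $\delta>0$ with $f_0>\id+2\delta$ on $U'$.

{\it Step 1. Moving holonomy to $U$.} Let $\mathcal E$ be a finite family of disjoint compact orbit segments in the interior of $N$, all missing $a$. Let $E$ be a member of $\mathcal E$, or a parallel copy of some $C_i$ lying just ahead of $C_i$. Each point of $E$ can be joined to a point just ahead of $\operatorname{int}U$ by an embedded arc in its leaf which misses $a$ and whose interior misses $\mathcal E$. Thicken these arcs to thin fences, with initial ends along $E$, and keep finitely many whose initial ends cover $E$. These fences persist for any foliation close to $\F$, even one which is defined only outside thin tubes around the members of $\mathcal E$.

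Let $\psi$ be a diffeomorphism of $E$ which is the identity near $\partial E$ and is sufficiently $C^0$-close to the identity. It is a product of small diffeomorphisms, each supported in one of the initial ends. Shear along the corresponding fences one at a time, always using the fence of the current foliation. The result is still close to $\F$. The holonomy around the tube about $E$, or the return map of $C_i$, has been composed with $\psi$. The only other effect on the tubes and on $\partial N$ is that small diffeomorphisms supported in $U$ have been inserted into the return map of $C_0$. A fixed neighbourhood of $a$ is untouched.

{\it Step 2. Smoothing.} Decompose $N$ into finitely many flow boxes $D^2\times I$ whose horizontal faces lie in leaves (cf. \cite{KR}). Let $\mathcal E$ consist of one generic interior fibre of each box. Approximate $\F$ by a smooth foliation near the horizontal faces, then near the vertical edges, and then near the vertical faces. There is no obstruction, since the foliation of a vertical face amounts to a homeomorphism between its two vertical edges.

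The approximation extends over each box outside an arbitrarily thin tube about the chosen fibre. The holonomy around this tube is a diffeomorphism which is the identity near the ends of the fibre, and it is as $C^0$-close to the identity as we wish. Cancel these holonomies by Step 1 and fill in the tubes. We obtain smooth foliations $\G$ of $N$ arbitrarily close to $\F$. Fix one which is close enough for Step 1 to apply to it with $\mathcal E=\emptyset$, and for all its leaves to meet $U$.

{\it Step 3. Prescribing the boundary.} Consider two maps greater than the identity which agree outside $U'$ and move the points of $U'$ by at least $\delta$. The numbers of iterates which they need to go once around $C_0$ differ by an amount bounded in terms of $U'$ and $\delta$. So the reciprocals of their translation numbers differ by at most a constant $K$. Let $L$ be given by Lemma \ref{linear}.

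Choose smooth maps $g_i>\id$ close to the $f_i$. Since $f_0$ fixes $\partial a$, we can arrange that $g_0$ has the form required in Lemma \ref{linear} on the two ends of a very thin fence of $\G$ near $a$.

Next take a small interval near a fixed point of $f_i$, disjoint from these ends and from $U'$, on which $g_i$ moves points very slowly. On the rest of the circle choose a coordinate in which $g_i$ is the unit translation. For any sufficiently large $\tau_i$ we can extend this coordinate across the interval so that $C_i$ has length $\tau_i$. Redefine $g_i$ to be the unit translation in the extended coordinate. It is still close to $f_i$, and it is now smoothly conjugate to the rotation by $1/\tau_i$.

By Step 1 we can change $\G$, away from the thin fence, so that its return map on $C_i$ is $g_i$ for $i\ge1$. At the same time its return map on $C_0$ agrees with $g_0$ outside $U'$, and moves the points of $U'$ by at least $\delta$. Lemma \ref{linear} now makes this last map conjugate to the rotation by $1/\tau_0$, without changing the other tori. All leaves still meet $\partial N$. As the $\tau_i$ range over all large rational numbers, we obtain the required multislopes.
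\end{proof}

\section{Smoothly detected slopes near the longitude}\label{longitude}

\begin{prop}\label{near}
Suppose that $(N;\alpha_0,\dots,\alpha_k)$ has positive genus. Then each $\alpha_i$ is an endpoint of an open interval $V_i$ such that every rational multislope in $V_0\times\dots\times V_k$ is smoothly detected. We can take $V_0$ on either side of $\alpha_0$.
\end{prop}

We use Gabai's sutured manifolds. Write $R=R_+\cup R_-$ for the complement of the sutures in the boundary, and orient the core of an annular suture as a component of $\partial R$. A {\it product annulus} is an incompressible annulus with one boundary curve in each of $R_\pm$. A sutured manifold is {\it reduced} if all its product annuli are parallel to sutures. A decomposing surface is {\it groomed} if it meets each component $V$ of $R$ either in parallel, coherently oriented, non-separating closed curves, or in arcs which cross each component of $\partial V$ coherently. We need three facts about a connected taut sutured manifold $M$.

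\begin{itemize}
\item[(G1)] Decomposition along a product annulus is taut \cite[Lemma 3.12]{Ga1}. Finitely many such decompositions turn $M$ into a union of products and reduced manifolds \cite[Proposition 2.16]{Ju}.
\item[(G2)] Every non-zero class in $H^1(M)$ is dual to a groomed surface which gives a taut decomposition \cite[Lemma 0.7]{Ga2}. Any union of its components also gives a taut decomposition \cite[Lemma 3.5]{Ga1}.
\item[(G3)] There is a complexity, with values in a well-ordered set, which does not increase on passing to a component of a taut decomposition along a connected surface. It strictly decreases if $M$ is reduced and not a product, and the surface is non-separating \cite[\S4]{Ga1}; see also \cite[Theorem 3.5]{FK} and \cite[Theorem 4.17]{Sc}.
\end{itemize}

A {\it marked manifold} is a taut sutured manifold $M\subset N$ such that $R$ has no closed component, the toral sutures are among the $T_i$, and some annular sutures are designated as {\it special}. We require the core of each special suture to be freely homotopic in $N$ to a positive element. The other annular sutures are {\it ordinary}. If $S$ misses $T_i$, we orient $\alpha_i$ when $T_i$ is first cut, as the boundary of the cutting surface.

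A foliation of $M$, tangent to $R$ and transverse to the sutures, is {\it good} if
\begin{enumerate}
\item on each annular suture it is the suspension of a homeomorphism of an interval, and this homeomorphism is $\ge\id$ when the suture is special;
\item on each toral suture $T_i$ it is monotone of slope $\alpha_i$;
\item the closure of every leaf contains a compact leaf with non-empty boundary.
\end{enumerate}

An arc in which a decomposing surface crosses an annular suture can be tilted to a positively co-oriented graph over the core. It then either rises or falls along the core, according to the sign of the crossing. A groomed surface is {\it admissible} if it has no closed component, meets each toral suture $T_i$ only in curves of slope $\alpha_i$, and crosses special sutures only in rising arcs.

\begin{lemma}\label{extend}
Let $M$ be marked, and let $M'$ be obtained by a taut decomposition along an admissible surface or a suitably oriented product annulus. Then $M'$ can be marked so that a good foliation of $M'$ gives rise to a good foliation of $M$.
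\end{lemma}

\begin{proof}
Let $\Sigma$ be the decomposing surface. In both cases $R(M')$ has no closed component. Given a foliation of $M'$, reglue the two copies of $\Sigma$. The resulting foliation of $M$ is tangent to $R$ except along a transverse {\it wall} over each component of $\partial\Sigma\cap R$. We remove the walls by attaching foliated $I$-bundles, which we call {\it blocks}.

Suppose first that $\Sigma$ is admissible. The special sutures of $M'$ are the annuli cut from the toral sutures of $M$, and those coming from special sutures of $M$ which are not crossed by arcs.

Let $V$ be a component of $R$ meeting $\partial\Sigma$, and let $V'$ be $V$ cut along $\partial\Sigma$. Attach a block $V'\times I$ along $V'$ and the walls. This creates new walls on the other side of $\partial\Sigma$. Repeat indefinitely, and add $V$ as a limit leaf. When the walls lie over arcs, the blocks carry product foliations. When they lie over closed curves, each component of a block has one incoming and one outgoing wall. We give it a cyclic holonomy group which carries the holonomy of the first wall to the second and is trivial on $\partial V$. This is Gabai's spiralling construction.

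An uncrossed special suture is now a stack of special sutures of $M'$ and annuli with trivial holonomy. On a crossed special suture, the rising arcs extend to leaves which spiral from the bottom to the top, so the holonomy is $>\id$ in the interior. A toral suture which has been cut is a cyclic stack of special sutures. This proves (1) and (2). Every leaf which meets a block accumulates on a component of $R$, and (3) follows.

Now let $\Sigma$ be a product annulus. The old sutures keep their status, and there are two new ones, namely the walls over the two components of $\partial\Sigma$. Let $c$ be one of these components and $f$ the holonomy of its wall. If $c$ does not separate its component of $R$, the wall is ordinary and we spiral as before.

Otherwise let $Z$ be the component of $R$ cut along $c$ which the wall faces. It is not a disk. The wall is special if $Z$ is planar and all its other boundary curves lie on special sutures. In that case its core is a product of conjugates of positive elements, as required. Attach a single block $Z\times I$, foliated as follows.
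\begin{itemize}
\item If the wall is special, or if $Z$ meets an ordinary suture of $M$, pass the holonomy $f$ to one other boundary curve of $Z$, chosen to be ordinary when possible. Give the handles and the remaining boundary curves trivial holonomy.
\item In the remaining case $Z$ has positive genus. Choose $u$ with $u>\id$ and $fu>\id$ on $\operatorname{int}I$. Then $fu$ is conjugate to $u$, so $f=[v,u]$ for some $v$. Put $u$ and $v$ on a handle, and give the other boundary curves trivial holonomy.
\end{itemize}
Conditions (1) and (2) are clear. Interior leaves of a block of the second kind accumulate on $R$. A compact interior leaf of $M'$ which meets only blocks of the first kind extends to a compact leaf with boundary. Finally, consider the leaf containing $\Sigma$. If $\Sigma\cap R_+$ does not separate its component of $R_+$, this leaf accumulates on $R$. Otherwise we can orient $\Sigma$ so that the surface $Z\subset R_+$ has a second boundary curve, because $R_+$ has no closed component. Then this leaf is not closed, and (3) follows.
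\end{proof}

\begin{lemma}\label{good}
Every marked manifold has a good foliation.
\end{lemma}

\begin{proof}
A product has its product foliation. By (G1), (G3), Lemma \ref{extend} and induction, it suffices to find a connected, non-separating, admissible surface giving a taut decomposition of a connected marked manifold $M$ which is not a product. For this we find a non-zero class $z\in H^1(M)$ which vanishes on $\alpha_i$ for each toral suture $T_i$, and is non-negative on the core of each special suture. We can then apply (G2) to $z$ or $-z$, whichever gives rising arcs, and take a non-separating component.

Form $\widehat M$ by attaching a $2$-handle along each special suture and filling each toral suture along $\alpha_i$. If $H^1(\widehat M;\Q)\ne0$, take $z$ to be the restriction of a non-zero class. Otherwise $\partial\widehat M$ consists of spheres. Each of them meets a $2$-handle, since $M$ is irreducible and is not a ball. Regard the spheres as the vertices of a directed graph whose edges are the cocores of the $2$-handles, directed from $R_-$ to $R_+$.

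Suppose that some vertex has only outgoing edges. The corresponding punctured sphere in $\partial M$ is bounded by coherently oriented cores of special sutures. So the identity is positive, contrary to Lemma \ref{positive}.

Hence the graph contains a directed cycle. The sum of its edges is a class in $H_1(\widehat M,\partial\widehat M;\Q)$ which comes from $H_1(\widehat M;\Q)=0$. By duality and the exact sequence
$$H^1(M;\Q)\to H^2(\widehat M,M;\Q)\to H^2(\widehat M;\Q),$$
some rational class equals $1$ on the special cores corresponding to the cycle, and $0$ on the other special cores and on the filling slopes. Take $z$ to be a positive integral multiple of it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{near}]
Choose a maximal family of disjoint, pairwise non-parallel, connected norm-minimising surfaces representing $[S]$, with coherently oriented boundary. Replace each by two parallel copies, and call the resulting surfaces $S_j$. They all have positive genus. Cutting along them gives taut sutured manifolds $M$ with connected $R_\pm$. Declare all their annular sutures special.

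For each such $M$, the boundary of $\widehat M$ consists of two closed surfaces of positive genus. The image of $H^1(\widehat M;\Q)$ in $H^1(\partial\widehat M;\Q)$ is Lagrangian, so it contains an element which is non-zero on both of them. Choose an integral class $z_M\in H^1(\widehat M)$ with this property. In the product regions between parallel copies, choose it to be proportional to neither of the neighbouring classes. Thus on each $S_j$ the classes coming from the two sides are linearly independent.

Decompose each $M$ along a groomed surface $\Sigma_M$ dual to $z_M$, without closed components. It is admissible, and it meets both $R_\pm$ in non-empty families of closed curves. Lemmas \ref{extend} and \ref{good} give a good foliation of $M$. Together these form a foliation $\F$ of $N$ which is monotone of slope $\alpha_i$ on each $T_i$, with $f_0\ge\id$.

We claim that the $S_j$ are the only compact leaves with boundary. Another such leaf $S'$ would be connected with coherently oriented boundary of slopes $\alpha_i$, so $[S']=[S]$. Evaluating the relative Euler class of $\F$ gives $\chi(S')=\chi(S)$. By maximality, $S'$ is parallel to $R_+$ or $R_-$ in the manifold $M$ containing it. But $\Sigma_M$ lies in leaves, so $z_M$ vanishes on $S'$, a contradiction. It follows from (3) that the closure of every leaf contains some $S_j$.

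A leaf containing a component of $\Sigma_M$ which meets $R$ spirals onto some $S_j$, and so contains infinitely many closed leaves of $\F|T_0$. Fix two of them, and an arc in the leaf joining them. The shears below will be supported so near the $S_j$ that they miss these three curves. Thus condition $(a)$ of Proposition \ref{criterion} will hold.

The holonomy along a loop in $S_j$ is attracting or repelling on a given side according to the sign of the corresponding class $z_M$ on the loop. The two classes are independent, and primitive homology classes of the capped-off surface are represented by simple closed curves. Hence some simple closed curve in $S_j$ has holonomy which is attracting on both sides.

Take an embedded arc in $S_j$ which starts and ends just ahead of a point of $C_0$ and runs once around this curve. Thicken it to a fence, with holonomy $\eta$. In a suitable topological coordinate on a small interval of $C_0$ we have $\eta(t)=t/2$. Put $\varphi(t)=t+\frac12\max(1-|t|,0)$. Then
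$$\eta\varphi\eta^{-1}(t)=t+\tfrac14\max(1-2|t|,0)<\varphi(t)\qquad\text{for }|t|<1.$$
Shearing by $\varphi$ replaces $f_0$ by $f_0\circ(\eta\varphi\eta^{-1})^{-1}\circ\varphi$. This map is $\ge\id$ everywhere and $>\id$ on $(-1,1)$. Do this near every $S_j$.

Each leaf of $\F$ meets one of these fences over $(-1,1)$. So each leaf of the new foliation runs along a fence to a non-closed leaf on $T_0$. This is condition $(b)$, and Proposition \ref{criterion} applies. To place $V_0$ on the other side of $\alpha_0$, repeat the construction with the orientation of $N$ reversed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surgery}]
The exterior of $K$ with its longitude has positive genus. By Proposition \ref{near}, all rational slopes in a punctured neighbourhood of the longitude are smoothly detected. Extend a detecting foliation over the filling solid torus by meridian disks. The core is a closed transversal which meets every leaf.
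\end{proof}

\section{Smoothly detected slopes in fibred knot manifolds}\label{meridian}

\begin{prop}\label{fibred}
Let $X$ be a fibred knot manifold and let $\mu$ be a slope at distance $1$ from its longitude $\lambda$. Then $\mu$ is an endpoint of an open interval in which the smoothly detected slopes are dense.
\end{prop}

\begin{proof}
Write $X=F\times\R/(v,t+1)\sim(h(v),t)$, where $h$ is the identity near $\partial F$ and the vertical circles in $\partial X$ have slope $\mu$. We call $t$ the {\it height}.

{\it Step 1. A chain of arcs.} Let $a_0$ be a non-separating arc in $F$ from $x\in\partial F$ to $y\in\partial F$. Since $H_1(X)\cong\Z$, the map $h_*-1$ is invertible on $H_1(F,\partial F)$. So $h^{-1}(a_0)$ is not homologous to $a_0$.

By a lemma of Honda, Kazez and Mati\'c (\cite[Lemma 5.2]{HKM}; see \cite[\S3.1]{IK}), there are arcs $a_0,a_1,\dots,a_n=h^{-1}(a_0)$ starting at $x$ such that consecutive arcs have disjoint interiors and each leaves $x$ on the same side of its predecessor. Orient $\partial F$ so that $a_{i+1}$ lies ahead of $a_i$ at $x$. Sliding endpoints along $\partial F\setminus\{x\}$, we may suppose that all the arcs end at $y$.

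We can also suppose that $a_{i+1}$ lies ahead of $a_i$ at $y$ for at least one $i$. Indeed, if this never happens, choose $i$ with $a_i$ and $a_{i+1}$ not homologous. The region between them has $a_i\cup a_{i+1}$ as one boundary circle. It must have another, and this contains one of the two segments of $\partial F\setminus\{x,y\}$. Join $x$ to that segment by an arc in the region, slide its endpoint to $y$, and insert it between $a_i$ and $a_{i+1}$. At $y$ the new arc lies behind both or ahead of both, which gives what we want. Repeating an arc if necessary, assume $n\ge3$.

{\it Step 2. Irrational slopes near $\mu$.} For $0\le i<n$, let $\Gamma_i$ be a fence for the fibration which sweeps out $a_i$ over a slight enlargement of the height interval $[i/n,(i+1)/n]$. Perturb these fences to be disjoint. We do so in such a way that their ends lie in thin vertical annuli $A_x$ and $A_y$, and that at overlapping heights the ends occur in the order of the arcs.

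For $s\in[0,1]$, shear along each $\Gamma_i$ by a smooth family of diffeomorphisms $\varphi_i^s\ge\id$, with $\varphi_i^0=\id$ and $\varphi_i^1(i/n)=(i+1)/n$. Choose the direction so that boundary leaves jump up in $A_x$ and down in $A_y$. Every leaf of the resulting smooth foliation $\F_s$ meets $\partial X$.

For the special index $i$ of Step 1, a leaf in $A_y$ cannot pass from the end of $\Gamma_{i+1}$ to the end of $\Gamma_i$. Hence $A_y$ contains no closed leaf. Every leaf crosses $A_y$, loses less than $2$ in height, and meets the end of $\Gamma_0$ there at most twice.

In contrast, $A_x$ contains a closed leaf when $s=1$, namely the one which passes through the heights $i/n$. Let $s_0>0$ be the first parameter for which $A_x$ contains a closed leaf. For $s<s_0$ every leaf crosses $A_x$, so the return map to a vertical circle is a diffeomorphism. Its translation number $\rho(s)$ is continuous and $\rho(0)=0$. At $s=s_0$ some leaf enters $A_x$ and climbs for ever, so $\rho(s)\to\infty$ as $s\to s_0$. Thus every slope $\lambda+\rho\mu$ with $\rho\geq 0$ occurs.

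Fix a large irrational $\rho$ whose partial quotients tend to infinity. Such numbers are dense, so it suffices to approximate $\lambda+\rho\mu$ by smoothly detected slopes. By Denjoy's theorem the corresponding boundary foliation is topologically linear. For its transverse measure, normalised on a vertical circle, the two ends of a fence parallel to $\Gamma_0$ have measures at least $\rho-1$ and at most $2$.

By subdividing, we find a thin fence with ends $I_1,I_2$ and holonomy $\gamma:I_1\to I_2$ such that $|I_2|<|I_1|/5$. We may take the ends short enough to lie on a common closed transversal $C$. Parametrise $C$ by normalised transverse measure. Its return map is then $g(t)=t+\omega$, where the partial quotients of $\omega$ also tend to infinity.

{\it Step 3. Closing up two leaves.} Let $p/q$ be a convergent of $\omega$ with $q$ large and $\epsilon=q\omega-p>0$. Then $\theta=q\epsilon$ is as small as we wish, while the distance from $j\omega$ to $\Z$ exceeds $1/(2q)$ for $0<j<q$. Since $|I_2|<|I_1|$, there is a point $e_1\in\operatorname{int}I_1$ such that $e_2=\gamma(e_1)$ satisfies
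$$q(e_2-e_1)\equiv\tfrac12\pmod 1.$$
Put $O=\{e_i+j\omega:\ i=1,2,\ |j|\le q\}\subset C$. By equidistribution, $I_2$ contains $(4|I_2|+o(1))q$ points of $O$. For each $i$, on the other hand, $I_1$ contains $(|I_1|+o(1))q$ of the disjoint intervals
$$[e_i+j\omega-\epsilon,\ e_i+j\omega+2\epsilon],\qquad -q<j<0.$$
So one of these, say $K_i=[p_i-\epsilon,p_i+2\epsilon]$, has $\gamma(K_i)\cap O=\emptyset$. In particular $e_1\notin K_1\cup K_2$.

Choose a homeomorphism $\varphi\le\id$ supported in $K_1\cup K_2$ with $\varphi(t)\ge t-\epsilon$, where equality holds exactly at $p_1+\epsilon$ and $p_2+\epsilon$. Any $q$ consecutive points of an orbit of $g\varphi$ meet $K_1\cup K_2$ at most once. Indeed, an earlier return to the same interval is excluded by the bound on $j\omega$. A passage from one interval to the other is excluded because $qt$ changes by $O(\theta)$ modulo $1$, while $qK_i$ lies within $3\theta$ of $qe_i$. Hence
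$$(g\varphi)^q(t)\ge t+p,$$
with equality exactly on the two periodic orbits $\{p_i+\omega,\dots,p_i+q\omega\}$. These lie in $O$ and pass through $e_1$ and $e_2$ respectively.

Shear along the fence by $\varphi$. The new return map is $g\varphi\chi$, where $\chi=\gamma\varphi^{-1}\gamma^{-1}\ge\id$ is supported in $\gamma(K_1\cup K_2)$ and so misses $O$. Therefore the new foliation is monotone with the slope corresponding to $p/q$, and it has exactly two closed boundary leaves. They are joined by the arc of the fence from $e_1$ to $e_2$, so condition $(a)$ of Proposition \ref{criterion} holds.

The leaf containing them also runs along the fence from $K_1$ to $\gamma(K_1)$, where it meets a non-closed boundary leaf. All other leaves meet $\partial X$ as well, so $(b)$ holds. Thus there are smoothly detected slopes arbitrarily near the slope corresponding to $p/q$, which tends to $\lambda+\rho\mu$ as $q\to\infty$.
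\end{proof}

\section{Existence of rational foliations on toroidal $\Z$-homology $3$-spheres}\label{existence}

For a knot manifold $Y$, consider the smooth foliations which induce circle fibrations on $\partial Y$ and on every JSJ torus of $Y$, and whose leaves all meet one of these tori. Let $\D(Y)$ be the set of their slopes on $\partial Y$, and let $\D^\circ(Y)$ be its interior in the space of rational slopes.

Two smooth foliations which induce circle fibrations of the same slope on a torus glue to a smooth foliation, once they are made into products in collars. There is no obstruction to matching co-orientations, since the tori separate.

\begin{lemma}\label{induction}
For every knot manifold $Y$, the set $\D^\circ(Y)$ accumulates at $\lambda_Y$ from both sides.
\end{lemma}

\begin{proof}
We induct on the number of pieces, with the notation of Lemma \ref{homology}. If $k=0$, apply Proposition \ref{near}. Otherwise choose $\alpha_i\in\D^\circ(Y_i)$ near $\lambda_i$ but different from it, and put $\alpha_0=\Lambda(\alpha)$.

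Suppose that $P$ is Seifert fibred. Its base is planar \cite[Lemma 1.1]{BB}, and none of $\alpha_1,\dots,\alpha_k$ is the fibre slope. So $P$ fibres over the circle with horizontal fibres whose boundary slopes are $\alpha_0,\dots,\alpha_k$. In Seifert coordinates $\alpha_0=e-\sum_{i\ge1}\alpha_i$ for a rational constant $e$. Hence $\alpha_0\in\D^\circ(Y)$, and we are in case $(2)$ of Lemma \ref{homology}, which gives the result.

Suppose that $P$ is hyperbolic. In case $(1)$ of Lemma \ref{homology} we have $\alpha_0=\lambda_Y$. The surface $S$ has connected boundary and is not a disk, so it has positive genus. In case $(2)$ we can choose $\alpha_0\ne\lambda_Y$ arbitrarily near $\lambda_Y$ on a prescribed side. All the slopes $\alpha_0,\dots,\alpha_k$ are then long, and filling $P$ along them gives a hyperbolic manifold by Thurston's Dehn surgery theorem. This manifold has no non-separating sphere, so again $S$ has positive genus.

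In either case Proposition \ref{near} applies to $(P;\alpha_0,\dots,\alpha_k)$. For $i\ge1$ the interval $V_i$ meets $\D(Y_i)$, because $\alpha_i\in\D^\circ(Y_i)$. Thus all rational slopes in $V_0$ lie in $\D(Y)$. Since $V_0$ can be taken on either side of $\alpha_0$, the lemma follows.
\end{proof}

We also need the criterion of \cite{EHN}, \cite{JN} and \cite{Na}. Consider a Seifert manifold over $S^2$ with invariants $(b;\gamma_1,\dots,\gamma_n)$, where $n\ge3$ and $0<\gamma_i<1$. It has a horizontal foliation if and only if, for one of its two orientations, either $2-n\le b\le-2$, or $b=-1$ and there are coprime integers $0<A<M$ such that $(\gamma_1,\dots,\gamma_n)$ is termwise less than some permutation of
$$\Big(\frac AM,\ \frac{M-A}M,\ \frac1M,\dots,\frac1M\Big).$$
The foliation can be taken to be smooth \cite[Proposition 6.11]{BC}. The criterion is preserved by small changes of the $\gamma_i$, and by adding a sufficiently small invariant of a suitable sign.

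\begin{proof}[Proof of Theorem \ref{main}]
If $W$ is Seifert fibred, it has a horizontal foliation \cite[Proposition 2.2]{BB}, and this can be taken to be smooth. Suppose then that $W$ has a JSJ torus. We construct a smooth foliation which induces a circle fibration on every JSJ torus, and whose leaves all meet such a torus. It is then taut, because each of these tori contains a closed transversal meeting all the circles.

Suppose first that some piece $X$ is a fibred knot manifold. This includes the case of a Seifert piece with connected boundary. Put $Y=\overline{W\setminus X}$. The slope $\lambda_Y$ is at distance $1$ from the longitude of $X$. By Proposition \ref{fibred}, the slopes which are smoothly detected in $X$ are dense in a one-sided neighbourhood of $\lambda_Y$. By Lemma \ref{induction}, one of them lies in $\D^\circ(Y)$. Glue the two foliations.

Next let $Q$ be a Seifert piece with an exceptional fibre and $k\ge2$ boundary tori. Let $Y_1,\dots,Y_k$ be the complementary knot manifolds, with longitudes $\lambda_i$. None of the $\lambda_i$ is the fibre slope \cite[Lemma 1.1(3)]{BB}, and $Q(\lambda_1,\dots,\lambda_k)$ is a $\Z$-homology $3$-sphere. It suffices to find slopes $\alpha_i\in\D(Y_i)$ such that $Q(\alpha_1,\dots,\alpha_k)$ satisfies the criterion above. A smooth horizontal foliation of this filling then restricts to $Q$ and glues to foliations of the $Y_i$.

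Suppose that, after renumbering, filling $Q$ along $\lambda_2,\dots,\lambda_k$ gives a manifold with at least two exceptional fibres. By \cite[Proposition 2.3 and Corollary 2.6]{BB}, $\lambda_1$ lies in the closure of an open interval of slopes whose fillings of that manifold have horizontal foliations. Choose $\alpha_1\in\D(Y_1)$ in this interval, near $\lambda_1$ but different from it. By Lemma \ref{induction} and the stability of the criterion, we can then move $\lambda_2,\dots,\lambda_k$ slightly, in suitable directions, to slopes $\alpha_i\in\D(Y_i)$ for which the criterion still holds.

Otherwise $Q$ has exactly one exceptional fibre, of order $q$ say, and every $\lambda_i$ is at distance $1$ from the fibre. For one of its orientations, $Q(\lambda_1,\dots,\lambda_k)$ has invariants $(-1;(q-1)/q)$. By Lemma \ref{induction} we can choose $\alpha_i\in\D(Y_i)$ near $\lambda_i$ so that each contributes an invariant in $(0,1/(q+1))$. The criterion holds with $A=q$ and $M=q+1$, and the proof is complete.
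\end{proof}

\begin{thebibliography}{HRRW}

\bibitem[BB]{BB} M. Boileau and S. Boyer, {\it Graph manifolds $\Z$-homology $3$-spheres and taut foliations}, arXiv:1303.5264.

\bibitem[Bo]{Bo} J. Bowden, {\it Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. {\bf 26} (2016).

\bibitem[BC]{BC} S. Boyer and A. Clay, {\it Foliations, orders, representations, L-spaces and graph manifolds}, Adv. Math. {\bf 310} (2017); arXiv:1401.7726.

\bibitem[BGH]{BGH} S. Boyer, C. McA. Gordon and Y. Hu, {\it Slope detection and toroidal $3$-manifolds}, arXiv:2106.14378.

\bibitem[BGW]{BGW} S. Boyer, C. McA. Gordon and L. Watson, {\it On L-spaces and left-orderable fundamental groups}, Math. Ann. {\bf 356} (2013).

\bibitem[BIP]{BIP} D. Burago, S. Ivanov and L. Polterovich, {\it Conjugation-invariant norms on groups of geometric origin}, Adv. Stud. Pure Math. {\bf 52} (2008).

\bibitem[Ca]{Ca} D. Calegari, {\it Leafwise smoothing laminations}, Algebr. Geom. Topol. {\bf 1} (2001).

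\bibitem[Ef]{Ef} E. Eftekhary, {\it Bordered Floer homology and existence of incompressible tori in homology spheres}, Compos. Math. {\bf 154} (2018).

\bibitem[EHN]{EHN} D. Eisenbud, U. Hirsch and W. Neumann, {\it Transverse foliations of Seifert bundles and self-homeomorphism of the circle}, Comment. Math. Helv. {\bf 56} (1981).

\bibitem[ET]{ET} Y. Eliashberg and W. Thurston, {\it Confoliations}, Univ. Lecture Ser. {\bf 13}, Amer. Math. Soc., 1998.

\bibitem[FK]{FK} S. Friedl and T. Kitayama, {\it The virtual fibering theorem for $3$-manifolds}, arXiv:1210.4799.

\bibitem[Ga1]{Ga1} D. Gabai, {\it Foliations and the topology of $3$-manifolds}, J. Differential Geom. {\bf 18} (1983).

\bibitem[Ga2]{Ga2} D. Gabai, {\it Foliations and the topology of $3$-manifolds. II}, J. Differential Geom. {\bf 26} (1987).

\bibitem[HRRW]{HRRW} J. Hanselman, J. Rasmussen, S. D. Rasmussen and L. Watson, {\it L-spaces, taut foliations, and graph manifolds}, Compos. Math. {\bf 156} (2020).

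\bibitem[HKM]{HKM} K. Honda, W. Kazez and G. Mati\'c, {\it Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. {\bf 169} (2007).

\bibitem[IK]{IK} T. Ito and K. Kawamuro, {\it Quasi-right-veering braids and non-loose links}, arXiv:1601.07084.

\bibitem[JN]{JN} M. Jankins and W. Neumann, {\it Rotation numbers of products of circle homeomorphisms}, Math. Ann. {\bf 271} (1985).

\bibitem[Ju]{Ju} A. Juh\'asz, {\it The sutured Floer homology polytope}, Geom. Topol. {\bf 14} (2010); arXiv:0802.3415.

\bibitem[KR]{KR} W. Kazez and R. Roberts, {\it $C^{1,0}$ foliation theory}, Algebr. Geom. Topol. {\bf 19} (2019).

\bibitem[LR]{LR} T. Li and R. Roberts, {\it Taut foliations in knot complements}, Pacific J. Math. {\bf 269} (2014).

\bibitem[MZ]{MZ} T. Massoni and J. Zung, {\it Ziggurats, taut foliations, and contact structures}, arXiv:2608.30031.

\bibitem[Na]{Na} R. Naimi, {\it Foliations transverse to fibers of Seifert manifolds}, Comment. Math. Helv. {\bf 69} (1994).

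\bibitem[Ro]{Ro} R. Roberts, {\it Taut foliations in punctured surface bundles. I, II}, Proc. London Math. Soc. {\bf 82}, {\bf 83} (2001).

\bibitem[Sc]{Sc} M. Scharlemann, {\it Sutured manifolds and generalized Thurston norms}, J. Differential Geom. {\bf 29} (1989).

\bibitem[Th]{Th} W. Thurston, {\it A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. {\bf 59} (1986), no. 339.

\end{thebibliography}

\end{document}
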